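\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\lpp}{\lambda''}
\newcommand{\ord}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Order-one baryonic $R$-parity violation\\ from aligned horizontal flavor symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A horizontal $U(1)$ that explains the quark masses also fixes the ratios of the baryon number violating couplings $\lpp_{ijk}$. Nuclear stability then limits the largest one, $\lpp_{323}$, to about $10^{-2}$ for superpartners near 500 GeV, and this limit has been argued to extend to models with several flavons. We show that it does not. We construct models with two and three flavons in which holomorphy removes the dangerous couplings, and we follow their regeneration by K\"ahler corrections, quark mixing, soft terms and loops. We derive inequalities that the mass-basis couplings obey under any flavor symmetry; the three-flavon model saturates all of them. In both models we bound every $\Delta B=2$ operator made of six light quarks to all orders in perturbation theory, and show that no flavor selection rule can improve the resulting exponents. With unchanged hadronic input, the estimated limit on $\lpp_{323}$ becomes of order one at small $\tan\beta$. Quark-squark alignment is preserved, and a residual lepton parity protects the proton.
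\end{abstract}

\maketitle

\section{Introduction}

If $R$-parity is broken by the superpotential term $\lpp_{ijk}\bar u_i\bar d_j\bar d_k$, the lightest superpartner decays to quarks and searches for missing energy lose much of their power \cite{Barbier}. Collider studies often keep a single coupling, most commonly $\lpp_{323}$, and sometimes take it to be of order one \cite{Resonant}. Couplings to light quarks must be many orders of magnitude smaller, because they destabilize nuclei. A theory of flavor should explain this hierarchy.

Froggatt-Nielsen models \cite{FN} make a definite prediction. With a single $U(1)$ broken by a parameter $\eps\simeq0.226$, the ratios of $R$-parity violating couplings follow from the fermion masses and mixings \cite{Joshipura}. For the baryonic couplings, Monteux \cite{Monteux} and Florez {\it et al.} \cite{Florez} studied the resulting texture. In the conventions of ref.~\cite{Monteux} it reads
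\begin{equation}\label{one}
\lpp\equiv\begin{pmatrix}\lpp_{112}&\lpp_{212}&\lpp_{312}\\ \lpp_{113}&\lpp_{213}&\lpp_{313}\\ \lpp_{123}&\lpp_{223}&\lpp_{323}\end{pmatrix}
\sim\lambda\begin{pmatrix}\eps^7&\eps^4&\eps^2\\ \eps^6&\eps^3&\eps\\ \eps^5&\eps^2&1\end{pmatrix},
\qquad\lambda\equiv|\lpp_{323}| .
\end{equation}
The main result of ref.~\cite{Monteux} is the window $10^{-9}\lesssim\lambda\lesssim10^{-2}$ for sub-TeV superpartners. Its lower end comes from searches for long-lived squarks, and its upper end from the limit on $\lpp_{112}$. That paper notes that additional $U(1)$ factors can set entries of eq.~\eqref{one} to zero, but concludes that aligned models obey limits of the same order. Minimal flavor violation (MFV) \cite{NS,CGH,BS} gives a steeper texture, but it too has $\lpp_{313}\sim\eps\lambda$ and $\lpp_{312}\sim\eps^2\lambda$.

A zero in the superpotential does not settle the matter. It is refilled when the kinetic terms are normalized and the quark masses are diagonalized, and squark mixing and loops connect heavy flavors to light ones. In this work we determine how much suppression can survive these effects. We find the following.
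\begin{itemize}
\item A $U(1)^3$ symmetry can allow $\lpp_{323}$ alone. In the mass basis it gives $\lpp_{313}\sim\eps^7\lambda$, $\lpp_{312}\sim\eps^8\lambda$ and $\lpp_{112}\sim\eps^{19+2p}\lambda$, where $y_b\sim\eps^p$. No flavor symmetry, Abelian or not, can lower one of the eight ratios without raising another.
\item In this model, and in a version with only two flavons, the operators responsible for $pp\to K^+K^+$ are at most of order $(\lambda\,y_ty_bV_{td}V_{ub})^2$, to all loop orders. We obtain the corresponding bound for every strangeness. Each is the strongest that a flavor selection rule can give.
\item The upper limit on $\lambda$ is relaxed by estimated factors of about $10$, $50$ and $250$ for $p=1,2,3$.
\end{itemize}
The first two statements concern powers of $\eps$ and are derived in full. The third involves loop factors and hadronic matrix elements, and is an order of magnitude estimate.

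Several ingredients come from earlier work. Alignment is due to Nir and Seiberg \cite{NirSeiberg,LNS}. Our down quark matrix is the one singled out by Nir and Raz \cite{NirRaz}, who also found the minimal down-sector mixing angles. Ben-Hamo and Nir \cite{BHN} used shifts by baryon number, and holomorphic zeros, to suppress proton decay in models where the $\lpp$ relevant to that process is tiny or absent. Ellis, Lola and Ross \cite{ELR} studied how quark mixing spreads a dominant $LQ\bar d$ coupling to other flavors. K\"ahler corrections to textures were analyzed in refs.~\cite{EI,King}, and we take the triangular normalization from ref.~\cite{King}. The loop diagram that realizes our bound is that of Chang and Keung \cite{CK}. What is new here is the isolation of a large $\lpp_{323}$, the inequalities among the $\lpp_{ijk}$, and the all-orders bounds with their optimality.

The paper proceeds as follows. Section \ref{hor} presents the two models. Section \ref{rpv} derives the textures, shows that they are optimal, bounds the $\Delta B=2$ operators and estimates the resulting limits. Section \ref{align} treats meson mixing. The matrix algebra is collected in the appendix.

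\section{Horizontal Symmetry}\label{hor}

The symmetry is a product of $U(1)$ factors, each broken by one flavon of charge $-1$ with $\langle S_a\rangle/M\sim\eps$. An operator with an integer charge vector $h$ has a coefficient of order $\eps^{\|h\|}$, where $\|h\|=\sum_a|h_a|$. In the superpotential it is absent if any component of $h$ is negative. Every allowed operator appears with a generic $O(1)$ coefficient, and $x\lesssim\eps^m$ means that $x/\eps^m$ stays bounded as $\eps\to0$.

Soft terms arise from $F$-components of these coefficients. Squark masses therefore obey the same rule as kinetic terms. An $A$-term has the structure of a superpotential coupling, possibly multiplied on one index by a matrix of kinetic type. No degeneracy is assumed, and all parameters are evaluated at the superpartner scale $\tilde m$. As in ref.~\cite{Monteux}, we neglect effects of order $\tilde m/M$ and do not impose anomaly conditions.

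We use the hierarchies of ref.~\cite{Monteux},
\begin{gather}
(y_u,y_c,y_t)\sim(\eps^8,\eps^4,1),\qquad (y_d,y_s,y_b)\sim\eps^p(\eps^5,\eps^3,1),\nonumber\\
|V_{us}|\sim\eps,\qquad |V_{cb}|\sim|V_{ts}|\sim\eps^2,\qquad |V_{ub}|\sim|V_{td}|\sim\eps^3 .\label{hier}
\end{gather}
We take $p=1,2,3$, corresponding roughly to $\tan\beta\sim13,3,1$.

\paragraph{Quark sector:}
Model A has three flavons and the charges of table \ref{charges}. Model B has two flavons, and its charges follow from $(h_1,h_2,h_3)\to(h_1+h_3,h_2)$. To treat them together, we set $q=p$ in model A and $q=0$ in model B.

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|}\hline
 & i=1&i=2&i=3\\\hline
Q_i&(3+p,\,0,\,0)&(p,\,2,\,0)&(0,\,0,\,p)\\
\bar u_i&(-3-p,\,8,\,0)&(-p,\,2,\,0)&(0,\,0,\,-p)\\
\bar d_i&(-3-p,\,5+p,\,0)&(3,\,-2,\,0)&(0,\,0,\,0)\\
L_i&(\tfrac12,\,0,\,0)&(\tfrac12,\,0,\,0)&(\tfrac12,\,0,\,0)\\
\bar\ell_i&(-\tfrac12,\,6+p,\,0)&(-\tfrac12,\,2+p,\,0)&(-\tfrac12,\,p,\,0)\\\hline
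\end{array}
\]
\caption{Charges $h$ in model A, before the shift \eqref{shift}. The Higgs doublets $\phi_u,\phi_d$ have $h=0$.}\label{charges}
\end{table}

The couplings $\phi_uQ_iY^u_{ij}\bar u_j$ and $\phi_dQ_iY^d_{ij}\bar d_j$ are
\begin{equation}\label{yuk}
Y^u\sim\begin{pmatrix}\eps^8&\eps^5&[\eps^3]\\0&\eps^4&[\eps^2]\\0&[\eps^2]&1\end{pmatrix},\qquad
Y^d\sim\eps^p\begin{pmatrix}\eps^5&0&\eps^3\\0&\eps^3&\eps^2\\0&0&1\end{pmatrix},
\end{equation}
where the bracketed entries vanish in model A. We will also need the norms of the charges of all entries, including the zeros:
\begin{equation}\label{norms}
\|h(Y^u)\|=\begin{pmatrix}8&5&3+2q\\13&4&2+2q\\11+2q&2+2q&0\end{pmatrix},\qquad
\|h(Y^d)\|-p=\begin{pmatrix}5&8&3\\10&3&2\\8+2q&5&0\end{pmatrix}.
\end{equation}
Let $\ord{a,b,c}$ denote a matrix with an $O(1)$ diagonal whose $12$, $13$ and $23$ entries, and their transposes, are at most of order $\eps^a$, $\eps^b$ and $\eps^c$. The kinetic and soft mass matrices are
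\begin{equation}\label{kin}
Q:\ \ord{5,\,3+2q,\,2+2q},\qquad \bar u:\ \ord{9,\,11+2q,\,2+2q},\qquad \bar d:\ \ord{13+2p,\,8+2p,\,5}.
\end{equation}

The appendix shows that eqs.~\eqref{yuk} and \eqref{kin} reproduce eq.~\eqref{hier}. The mass basis is reached by triangular field redefinitions, followed by the unitary rotations
\begin{align}
L^u&=\ord{1,\,3+2q,\,2+2q},& R^u&=\ord{5,\,11+2q,\,6+2q},\nonumber\\
L^d&=\ord{5,\,3,\,2},& R^d&=\ord{7,\,8,\,5}\label{rot}
\end{align}
of the doublets and singlets, respectively.

\paragraph{Lepton sector:}
Table \ref{charges} gives $(y_e,y_\mu,y_\tau)\sim\eps^p(\eps^6,\eps^2,1)$ with anarchic mixing. We use the half-integer charges of ref.~\cite{Monteux} to forbid every operator of odd lepton number. The proton is then perturbatively stable, provided that no new fermion is lighter than it. The neutrino mass operator $(L\phi_u)^2$ is allowed at order $\eps$.

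\subsection*{Additional freedom}

The Yukawa couplings are invariant under baryon number $B$ and under the Peccei-Quinn symmetry $X$, which gives charge $-1$ to $\phi_d$ and $+1$ to $\bar d_i,\bar\ell_i$. Following ref.~\cite{BHN}, we take the full charges to be
\begin{equation}\label{shift}
\mathcal H=h+(0,1,0)\,X+(3,-n,-p)\,B,\qquad n=0,1,2,\dots
\end{equation}
The product $\phi_u\phi_d$ then has charge $(0,-1,0)$, and $\mu\sim\eps\,m_{3/2}$ comes from the K\"ahler potential \cite{GM}. The operator $\bar u_3\bar d_2\bar d_3$ has charge $(0,n,0)$, so that $\lambda\sim\eps^n$ can be of order one. Gauge invariant operators have integer $B$, so the shift does not affect the lepton parity.

\section{$R$-parity breaking}\label{rpv}

Every other operator $\bar u_i\bar d_j\bar d_k$ is obtained from $\bar u_3\bar d_2\bar d_3$ by replacing $\bar u_3$, one of the $\bar d$'s, or both. These replacements change the charge by
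\begin{align}
\bar u_3\to\bar u_2&:\ (-p,\,2,\,p),& \bar u_3\to\bar u_1&:\ (-3-p,\,8,\,p),\nonumber\\
\bar d_2\to\bar d_1&:\ (-6-p,\,7+p,\,0),& \bar d_3\to\bar d_1&:\ (-3-p,\,5+p,\,0).
\end{align}
The first component is always negative, so model A contains $\lpp_{323}$ and no other coupling. In model B the first replacement has charge $(0,2)$, and $\lpp_{223}\sim\eps^2\lambda$ is also present.

The triangular redefinitions of the appendix preserve this form. In model A they express each singlet through singlets of the same or a higher generation, which only rescales $\bar u_3\bar d_2\bar d_3$. In model B they also mix $\bar u_2$ and $\bar u_3$ at order $\eps^2$. New couplings thus come only from $R^u$ and $R^d$. In model A,
\begin{equation}
|\lpp_{ijk}|\sim\lambda\,\big|R^u_{3i}\,(R^d_{2j}R^d_{3k}-R^d_{3j}R^d_{2k})\big|=\lambda\,|R^u_{3i}R^d_{1l}|,\qquad\{j,k,l\}=\{1,2,3\},
\end{equation}
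where we used the unitarity of $R^d$. In model B, $R^u_{3i}$ is replaced by $R^u_{3i}+O(\eps^2)R^u_{2i}$. The mass-basis textures, arranged as in eq.~\eqref{one}, are
\begin{equation}\label{tex}
\lpp_{\rm A}\lesssim\lambda\begin{pmatrix}\eps^{19+2p}&\eps^{14+2p}&\eps^8\\ \eps^{18+2p}&\eps^{13+2p}&\eps^7\\ \eps^{11+2p}&\eps^{6+2p}&1\end{pmatrix},\qquad
\lpp_{\rm B}\lesssim\lambda\begin{pmatrix}\eps^{15}&\eps^{10}&\eps^8\\ \eps^{14}&\eps^9&\eps^7\\ \eps^7&\eps^2&1\end{pmatrix}.
\end{equation}

\subsection{The smallest possible texture}\label{floor}

Consider now any flavor symmetry that reproduces eq.~\eqref{hier} and has a generic K\"ahler potential. Let $n_{ijk}$ be the exponents that it enforces in the mass basis. That is, $\lpp_{ijk}\lesssim\eps^{n_{ijk}}$ for all allowed values of the $O(1)$ coefficients, and this order is reached for generic ones. We claim that, for every $i$ and every pair $jk$,
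\begin{subequations}\label{ineq}
\begin{align}
\min(n_{i13},\ n_{i12}+5)&\le n_{i23}+7,\label{ia}\\
\min(n_{i12},\ n_{i13}+5)&\le n_{i23}+8,\label{ib}\\
\min(n_{2jk},\ n_{1jk}+9+2p)&\le n_{3jk}+6+2p,\label{ic}\\
\min(n_{1jk},\ n_{2jk}+9+2p)&\le n_{3jk}+11+2p.\label{id}
\end{align}
\end{subequations}

To see this, start from a generic theory with canonical kinetic terms. The matrices $H_u=Y^uY^{u\dagger}$ and $H_d=Y^dY^{d\dagger}$ transform like a kinetic matrix of $Q$ under any flavor symmetry. The replacement
\begin{equation}
Y^{u,d}\to(1+tH)^{1/2}\,Y^{u,d},\qquad H=H_u\ \text{or}\ H_d,
\end{equation}
with $\lpp$ fixed, is therefore just a change of $O(1)$ coefficients in the K\"ahler potential. We take $t>0$ small and independent of $\eps$. The deformed theory must obey the same bounds $\eps^{n_{ijk}}$.

For $H=H_u$ the matrix $Y^{u\dagger}Y^u$ stays diagonal, and only the $\bar d_i$ have to be rotated. In the down mass basis the $12$, $13$ and $23$ entries of $H_u$ are dominated by the top quark, and are exactly of order $\eps^5$, $\eps^3$ and $\eps^2$. By eq.~\eqref{Rij}, the required rotation has
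\begin{equation}
|R_{ab}|\sim\frac{y_<}{y_>}\,\big|tH_{ab}+O(t^2H_{ac}H_{cb})\big|,\qquad\{a,b,c\}=\{1,2,3\},
\end{equation}
where $y_<$ and $y_>$ are the smaller and larger of $y_a,y_b$. Since $|H_{ac}H_{cb}|\lesssim|H_{ab}|$, the second term cannot cancel the first at small $t$. Hence $|R_{12}|\sim\eps^7$, $|R_{13}|\sim\eps^8$ and $|R_{23}|\sim|R_{32}|\sim\eps^5$. Up to the phase $\det R$, the new couplings are
\begin{align}
\hat\lambda''_{i31}&=\lpp_{i23}R^*_{12}+\lpp_{i31}R^*_{22}+\lpp_{i12}R^*_{32},\nonumber\\
\hat\lambda''_{i12}&=\lpp_{i23}R^*_{13}+\lpp_{i31}R^*_{23}+\lpp_{i12}R^*_{33}.
\end{align}
Solving each line for its first term on the right, and bounding the other three terms, gives eqs.~\eqref{ia} and \eqref{ib}.

For $H=H_d$ only the $\bar u_i$ are rotated. In the up mass basis the entries of $H_d$ are of order $\eps^{5+2p}$, $\eps^{3+2p}$ and $\eps^{2+2p}$. Thus $|R_{32}|\sim\eps^{6+2p}$, $|R_{31}|\sim\eps^{11+2p}$ and $|R_{12}|,|R_{21}|\lesssim\eps^{9+2p}$. The same step applied to $\hat\lambda''_{ijk}=\sum_a\lpp_{ajk}R_{ai}$, for $i=2,1$, gives eqs.~\eqref{ic} and \eqref{id}.

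Suppose now that a symmetry has $n_{323}=n$ and suppresses each of the other couplings at least as much as $\lpp_{\rm A}$ in eq.~\eqref{tex}. For $i=3$, the second arguments in eqs.~\eqref{ia} and \eqref{ib} are at least $n+13$ and $n+12$. The inequalities then force $n_{313}=n+7$ and $n_{312}=n+8$. Next, the second arguments in eqs.~\eqref{ic} and \eqref{id} are at least $n_{3jk}+20+4p$ and $n_{3jk}+15+4p$. This forces $n_{2jk}=n_{3jk}+6+2p$ and $n_{1jk}=n_{3jk}+11+2p$.

The texture therefore coincides with $\lpp_{\rm A}$. In particular, model A attains every order listed in eq.~\eqref{tex}, and no symmetry improves one of them without worsening another. In terms of observables, the four basic ratios are
\begin{align}
\frac{\lpp_{313}}{\lpp_{323}}&\sim\frac{m_d}{m_s}|V_{td}V_{ts}|,&
\frac{\lpp_{312}}{\lpp_{323}}&\sim\frac{m_d}{m_b}|V_{td}|,\nonumber\\
\frac{\lpp_{223}}{\lpp_{323}}&\sim\frac{m_c}{m_t}y_b^2|V_{cb}|,&
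\frac{\lpp_{123}}{\lpp_{323}}&\sim\frac{m_u}{m_t}y_b^2|V_{ub}|.
\end{align}

\subsection{Dimension nine operators}\label{dim9}

With couplings this small, nuclear decays are controlled by diagrams that convert $t$ and $b$ into light quarks. Let $C_s$ be the weak-scale coefficient of any $\Delta B=2$ operator made of two $u$ quarks, $4-s$ $d$ quarks and $s$ strange quarks, with any chiralities and color structure.\footnote{A complete basis is given in ref.~\cite{Basis}; we will not need one.} We show that in both models, at each order of the loop expansion and up to logarithms,
\begin{equation}\label{main}
|C_s|\lesssim\frac{\lambda^2\eps^{N_s}}{\tilde m^5},\qquad
\begin{array}{c|ccccc}s&0&1&2&3&4\\\hline N_s&20+4p&16+3p&12+2p&11+2p&10+2p\end{array}
\end{equation}

\paragraph{Weights:}
Assign a real weight $f$ to each of the nine quark multiplets $Q_i$, $u_i=\bar u_i^\dagger$ and $d_i=\bar d_i^\dagger$. Their conjugates have the opposite weight, and all other fields have weight zero. Let $F=f(u_3)+f(d_2)+f(d_3)$. We call a matrix $Z$ connecting two quark fields, or a baryon number violating coupling, {\it admissible} if
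\begin{equation}\label{adm}
|Z_{ab}|\lesssim\eps^{|f(a)-f(b)|},\qquad |\lpp_{ijk}|\lesssim\lambda\,\eps^{|f(u_i)+f(d_j)+f(d_k)-F|}.
\end{equation}
By the triangle inequality, this property is preserved under sums and under multiplication by admissible matrices.

\begin{table}[h]
\[
\begin{array}{|c|c|c|c|c|}\hline
&(Q_1,Q_2,Q_3)&(u_1,u_2,u_3)&(d_1,d_2,d_3)&F\\\hline
f_1&(0,1,3)&(0,1,3)&(0,\,1,\,3+p)&7+p\\
f_2&(0,1,3)&(0,1,3)&(0,\,4+p,\,3+p)&10+2p\\
f_3&(3,-2,0)&(0,0,0)&(3,\,-4,\,0)&-4\\\hline
\end{array}
\]
\caption{The weights used in the text. The third set is needed in section \ref{align}.}\label{weights}
\end{table}

For $f_1$ and $f_2$ in table \ref{weights}, every coupling is admissible:
\begin{itemize}
\item The kinetic matrices, the soft masses and all the changes of basis, including those induced by threshold corrections, are of the form $\ord{1,3,2}$ for $Q$, $\ord{5,7,2}$ for $\bar u$ and $\ord{7,8,5}$ for $\bar d$ (see eqs.~\eqref{kin}, \eqref{rot} and the appendix). The weight differences are $(1,3,2)$ for $Q$ and $\bar u$. For $\bar d$ they are $(1,3+p,2+p)$ or $(4+p,3+p,1)$. These are small enough because $p\le3$.
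\item The differences $|f(Q_i)-f(u_j)|$ and $|f(Q_i)-f(d_j)|$ are at most
\[
\begin{pmatrix}0&1&3\\1&0&2\\3&2&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&4+p&3+p\\1&3+p&2+p\\3&1+p&p\end{pmatrix}.
\]
They do not exceed the norms in eq.~\eqref{norms}.
\item $\lpp_{323}$ is admissible by the definition of $F$. So is $\lpp_{223}\sim\eps^2\lambda$, since $|f(u_2)-f(u_3)|=2$.
\end{itemize}
The $A$-terms, the CKM matrix and all mass-basis couplings are products of these objects, so they are admissible as well.

\paragraph{The bound:}
Keep the auxiliary fields, so that each vertex carries a single coupling. Put the top mass, the diagonal squark masses and the stop mixing in the propagators; they conserve weight because $f(Q_3)=f(u_3)$. All other masses of quarks and squarks are insertions, in which the matching coefficients have a regular expansion. A diagram is then a product of admissible vertices, times a loop integral with no power dependence on $\eps$.

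A $\Delta B=2$ diagram has two more baryon number violating vertices of one orientation than of the other, and thus a factor $\lambda^2$ or smaller. Weight is conserved along every line. The mismatches in the exponents of eq.~\eqref{adm}, taken with their signs, therefore add up to $2F-\sum_{\rm ext}f$, and
\begin{equation}
\tilde m^5|C_s|\lesssim\lambda^2\,\eps^{|2F-\sum_{\rm ext}f|}.
\end{equation}
External $u$ and $d$ quarks have weight zero. An external strange quark has weight $1$ for $f_1$, and at most $4+p$ for $f_2$. The exponent is thus at least
\begin{equation}
\max\big[\,14+2p-s,\ \ 20+4p-s(4+p)\,\big]=N_s ,
\end{equation}
which establishes eq.~\eqref{main}. Additional pairs $\lpp\lambda''^*$ were allowed throughout, so the bound holds for $\lambda\sim1$.

\paragraph{Optimality:}
Take any theory with the hierarchies \eqref{hier} in which $\lpp_{323}$ is the largest coupling. The tensors
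\begin{equation}
\mathcal A_{ajb}=\sum_{i,k}\lpp_{ijk}Y^{u*}_{ai}Y^{d*}_{bk},\qquad
\mathcal B_{abc}=\sum_{i,j,k}\lpp_{ijk}Y^{u*}_{ai}Y^{d*}_{bj}(H_uY^d)^*_{ck}
\end{equation}
transform as the coefficients of $Q_a^\dagger\bar d_jQ_b^\dagger$ and $Q_a^\dagger Q_b^\dagger Q_c^\dagger$ under every flavor symmetry. Three of their components are
\begin{align}
|\mathcal A_{d_Ls_Ru_L}|&\simeq\lambda\,y_ty_b|V_{td}V_{ub}|\sim\lambda\eps^{6+p},\nonumber\\
|\mathcal A_{s_Ls_Ru_L}|&\simeq\lambda\,y_ty_b|V_{ts}V_{ub}|\sim\lambda\eps^{5+p},\\
|\mathcal B_{d_Lu_Ld_L}|&\simeq\lambda\,y_t^3y_sy_b|V_{td}^2V_{us}|\sim\lambda\eps^{10+2p}.\nonumber
\end{align}
In each sum, every other term has at least one more power of $\eps$, so no cancellation is possible. Products of two of these components have the flavors of $C_0,\dots,C_4$ and exactly the orders $\lambda^2\eps^{N_s}$. No flavor selection rule can therefore yield a larger exponent than eq.~\eqref{main}.

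For $s=2$ this order is realized by a known diagram. The $W$--wino box of ref.~\cite{CK}, eq.~(13), with its two spectator $d_R$ quarks replaced by $s_R$, is proportional to $(\lpp_{323}m_tm_bV_{td}V^*_{ub})^2$.

\paragraph{Tree diagrams:}
We also need to know that the leading term of $C_2$ carries a loop factor. A tree with six external quarks has two or three vertices at which two external quarks meet, and these must be $\lpp$ vertices.

If there are two, each emits a squark that absorbs a third quark. Color conservation then makes the line joining the two halves a gaugino or a higgsino. We bound a half by combining eq.~\eqref{tex} with the weights $f_1$, writing the cost of the vertex first:
\begin{itemize}
\item A pair $ud$ costs $\eps^{14}$.
\item A pair $ds$ costs $\eps^{8}\cdot\eps^{3}$ through a stop, $\eps^{10}\cdot\eps$ through a charm squark, or $\eps^{15}$ through an up squark.
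\item A pair $us$ costs $\eps^7\cdot\eps^{3+p}$ through a sbottom, or $\eps^{15}$ through a down squark.
\end{itemize}
In the last two cases at most one power of $\eps$ is saved if the third quark is strange. A half with zero, one or two strange quarks is thus at most of order $\lambda\eps^{14}$, $\lambda\eps^{11}$ or $\lambda\eps^{10}$.

If there are three such vertices, each costs at least $\eps^7$ when it contains a strange quark and $\eps^{14}$ otherwise. Together, the two topologies give
\begin{equation}\label{tree}
\tilde m^5\,|C_s^{\rm tree}|\lesssim\lambda^2\,(\eps^{28},\ \eps^{25},\ \eps^{22},\ \eps^{21})\qquad\text{for }s=0,1,2,3 .
\end{equation}

\subsection{Phenomenology}\label{pheno}

We now turn these bounds into estimates. As in ref.~\cite{Monteux}, all superpartners are placed at a common scale $\tilde m$. We set $g_s\sim1$, assign $1/16\pi^2\simeq\eps^{3.4}$ to each loop, and assume comparable hadronic matrix elements for the different chiralities.

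\begin{itemize}
\item {\it Processes with $|\Delta S|=2$.} The strongest limit used in ref.~\cite{Monteux} is
\begin{equation}
|\lpp_{112}|\lesssim\eps^{10}\,(\tilde m/500\text{ GeV})^{5/2}.
\end{equation}
It constrains the tree-level coefficient $C_2\sim(\lpp_{112})^2/\tilde m^5$, and with eq.~\eqref{one} it gives $\lambda\lesssim\eps^3\simeq0.01$ at 500 GeV. In our models, eqs.~\eqref{main} and \eqref{tree} replace $\lpp_{112}$ by at most $\lambda\max(\eps^{6+p}/4\pi,\ \eps^{11})$. The first term is the larger one, and the limit is satisfied for
\begin{equation}\label{limit}
\lambda\lesssim4\pi\,\eps^{4-p}\left(\frac{\tilde m}{500\text{ GeV}}\right)^{5/2}\simeq(0.15,\ 0.6,\ 3)\left(\frac{\tilde m}{500\text{ GeV}}\right)^{5/2}
\end{equation}
for $p=1,2,3$. The gain over one flavon is $4\pi\eps^{1-p}$. It does not depend on $\tilde m$ or on the common normalization of the matrix elements.

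\item {\it Neutron oscillations.} For 500 GeV squarks and a 1.2 TeV gluino, ref.~\cite{Calibbi} finds $\tau_{n\bar n}=2.5\times10^8$ s when the product of $\lpp_{11k}$ and a down squark mixing angle is $2\times10^{-8}$. One flavon gives $\eps^8\lambda\simeq7\times10^{-6}\lambda$ for this product. In our models its counterpart is at most $\lambda\max(\eps^{10+2p}/4\pi,\ \eps^{14})$, which is of order $10^{-9}\lambda$ or less.

\item {\it Other operators.} The bound on $C_1$ is far below that on $C_2$. The operators with $s=3$ require three kaons in the final state. Applying the two-kaon limit to them, despite the smaller phase space, would lower eq.~\eqref{limit} by a factor of about two. Operators with $s=4$, or with $c$ or $b$ quarks, act in nuclei only through further weak interactions \cite{Aitken}. These cost at most about $G_Fm_b^2\sim10^{-4}$ times the relevant CKM factor, compared with $y_b\gtrsim10^{-2}$ in eq.~\eqref{main}, and we neglect them.

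\item {\it Products of couplings.} The bound from $B^-\to\phi\pi^-$ quoted in ref.~\cite{Monteux} is $|\lpp_{323}\lpp_{312}|\lesssim\eps^5$ at 500 GeV, while we have $\eps^8\lambda^2$. The kaon mass difference requires $|\lpp_{323}\lpp_{313}|\lesssim4\times10^{-3}$ at the same mass \cite{CK}, while we have $\eps^7\lambda^2\simeq3\times10^{-5}\lambda^2$.
\end{itemize}

In short, baryon number violating processes allow $\lambda\sim1$ for $p=2,3$ at 500 GeV, and for all three values of $p$ at 1 TeV. The reference mass of 500 GeV serves only for comparison with ref.~\cite{Monteux}. We have not updated the collider limits on the spectrum, or the lower end of the window, which depends only on the stop lifetime.

\section{Quark-Squark Alignment}\label{align}

A large $\lpp_{323}$ enters meson mixing through loops, and we should check that it does not undo the alignment. Operators with external down-type quarks do not require the rotation $L^u$. We therefore rotate the whole doublet by $L^d$ and treat the light entries of the up mass matrix as insertions. All matrices acting on $Q$ are then of the form $\ord{5,3,2}$.

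Consider the weights $f_3$ of table \ref{weights}. Their differences are $(5,3,2)$ for $Q$, zero for $\bar u$ and $(7,3,4)$ for $\bar d$. For the up and down Yukawa couplings they are
\[
\begin{pmatrix}3&3&3\\2&2&2\\0&0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&7&3\\5&2&2\\3&4&0\end{pmatrix}.
\]
Comparison with eq.~\eqref{norms} shows that all couplings are again admissible. In a $\Delta B=0$ diagram the contributions of $F$ cancel between $\lpp$ and $\lambda''^*$, and the exponent is at least $|\sum_{\rm ext}f_3|$, with outgoing quarks counted negatively. For any chiralities and at any loop order, the $\Delta F=2$ coefficients therefore satisfy
\begin{equation}
C_K\lesssim\eps^{10}\sim|V_{td}V_{ts}|^2,\qquad C_{B_d}\lesssim\eps^6\sim|V_{td}|^2,\qquad C_{B_s}\lesssim\eps^4\sim|V_{ts}|^2 ,
\end{equation}
in units of the inverse squared mass in the loop. These are the CKM factors of the Standard Model top box. The chirally enhanced operator $(\bar s_Ld_R)(\bar s_Rd_L)$ is further suppressed, to $\eps^{12}$.

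The down-sector angles in eq.~\eqref{rot} equal the lower bounds of ref.~\cite{NirRaz}, and $\lambda\sim1$ does not change the powers of $\eps$ that they imply. The usual requirements of aligned models remain. In particular, $D$--$\bar D$ mixing calls for some degeneracy among the first two generations of squarks \cite{Gedalia}, and CP violating phases are constrained by $\epsilon_K$ and by electric dipole moments.

\section{Conclusions}

The texture \eqref{one} and the limit $\lpp_{323}\lesssim10^{-2}$ are properties of models with one flavon. A second flavon is enough to reduce every light-quark $\Delta B=2$ operator to the order that the Yukawa couplings themselves allow. A third one gives a mass-basis texture that no flavor symmetry can improve. Both statements include generic K\"ahler corrections, and the first also includes generic soft terms and all loop orders.

These models justify by a symmetry the common assumption that $\lpp_{323}$ is the only relevant coupling. At small $\tan\beta$ its upper limit is then set by perturbativity and by direct searches, such as resonant stop production \cite{Resonant}. The leading nuclear signal is dinucleon decay to kaons, with a coefficient that is at most of order $(\lpp_{323}y_ty_bV_{td}V_{ub})^2$ times a loop factor, while neutron oscillations are strongly suppressed. We have not addressed the flavon potential, anomaly cancellation or slepton flavor violation.

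\appendix*
\section{Reaching the mass basis}

\paragraph{Hierarchical matrices:}
Let $D=\diag(y_1,y_2,y_3)$ with $y_1\ll y_2\ll y_3$. Let $W$ be Hermitian, with positive $O(1)$ diagonal entries and off-diagonal entries that vanish as $\eps\to0$. Then $W$ lies between $(1\pm\delta)\diag W$ with $\delta\to0$. By the min-max principle, $DWD$ has eigenvalues $m_j^2\simeq W_{jj}y_j^2$.

Let $v$ be its $j$th eigenvector and put $z=Dv$. For $\{i,j,k\}=\{1,2,3\}$, row $i$ of the eigenvalue equation reads
\begin{equation}
\beta_iz_i+W_{ij}z_j+W_{ik}z_k=0,\qquad \beta_i=W_{ii}-\frac{m_j^2}{y_i^2},\qquad |\beta_i|\sim\max\Big(1,\frac{y_j^2}{y_i^2}\Big).
\end{equation}
Rows $i$ and $k$ have the exact solution
\begin{equation}\label{z}
\frac{z_i}{z_j}=-\frac{W_{ij}-W_{ik}W_{kj}/\beta_k}{\beta_i-|W_{ik}|^2/\beta_k}.
\end{equation}
The unitary matrix $R$ of eigenvectors therefore has $|R_{jj}|\to1$ and
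\begin{equation}\label{Rij}
|R_{ij}|\sim\frac{\min(y_i,y_j)}{\max(y_i,y_j)}\,\big|W_{ij}-W_{ik}W_{kj}/\beta_k\big| .
\end{equation}

Now let $Y=TD$, where $T=\ord{a,b,c}$ is upper triangular with unit diagonal, and $a,b,c$ are positive and obey the triangle inequalities. Then $Y^\dagger Y=DWD$ with $W=T^\dagger T=\ord{a,b,c}$, and eq.~\eqref{Rij} bounds the right rotation. The left singular vectors are $Tz/m_j$, so eq.~\eqref{z} gives $L=\ord{a,b,c}$. To leading order, $L_{13}=T_{13}$, $L_{23}=T_{23}$ and $L_{12}=T_{12}+O(\eps^{b+c})$.

\paragraph{The two models:}
We allow all entries of $Y^{u,d}$ to be as large as eq.~\eqref{norms} permits. This includes threshold corrections. Indeed, if $\mu$ and $B\mu$ are treated as neutral, the low-energy Lagrangian is formally invariant under the charges of table \ref{charges} plus a multiple of $B$. Loop corrections to the quark mass and kinetic matrices thus obey eqs.~\eqref{norms} and \eqref{kin}. There are three steps.

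\begin{enumerate}
\item Write $Y=Y'S$, with $Y'$ upper triangular and $S$ lower triangular with unit diagonal:
\[
S_{3j}=\frac{Y_{3j}}{Y_{33}}\quad(j=1,2),\qquad S_{21}=\frac{Y_{21}Y_{33}-Y_{23}Y_{31}}{Y_{22}Y_{33}-Y_{23}Y_{32}} .
\]
Equation \eqref{norms} gives $S^u=\ord{9,11+2q,2+2q}$ and $S^d=\ord{7,8,5}$. The entries of $Y'$ on and above the diagonal keep their bounds. Absorbing $S$ into the singlets leaves their kinetic matrices of the same form as $S^u$ and $S^d$. For the tree-level matrices \eqref{yuk}, $S=1$ except for $S^u_{32}\sim\eps^2$ in model B.

\item Normalize the kinetic terms by Cholesky decomposition, as in ref.~\cite{King}. We choose $Q\to C_Q^TQ$ and, for each type of singlet, $\bar q\to C\bar q$, with $C_Q$ and $C$ upper triangular. The exponents of each kinetic matrix obey the triangle inequalities, so its Cholesky factor obeys the same bounds. The new Yukawa matrix $C_QY'C$ is upper triangular. After absorbing phases it equals $TD$, with $D$ of the orders in eq.~\eqref{hier} and
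\[
T^u=\ord{1,\,3+2q,\,2+2q},\qquad T^d=\ord{5,\,3,\,2}.
\]
For example, the zero $Y^d_{12}$ is filled by $(C_Q)_{12}Y^d_{22}\sim\eps^5y_s$.

\item Apply the result for $Y=TD$, which gives eq.~\eqref{rot}.
\end{enumerate}

Finally, put $\Delta_i=T^d_{i3}-T^u_{i3}$. To leading order,
\begin{equation}
|V_{us}|=|T^u_{12}|,\qquad |V_{cb}|=|\Delta_2|,\qquad |V_{td}|=|\Delta_1|,\qquad |V_{ub}|=|\Delta_1-T^u_{12}\Delta_2| .
\end{equation}
The quantities $T^u_{12}$, $\Delta_2$ and $\Delta_1$ contain the independent complex coefficients of $Y^u_{12}$, $Y^d_{23}$ and $Y^d_{13}$. They are generically of order $\eps$, $\eps^2$ and $\eps^3$, which reproduces eq.~\eqref{hier} with an $O(1)$ phase.

\end{document}
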